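\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathfrak L}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\title{Albanese varieties of nilpotent covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Albanese variety of every abelian cover of the projective plane is isogenous to a product of isogeny components of local Albanese varieties, with no condition on the branch curve. This decomposition extends to nilpotent covers, provided each Sylow $p$-subgroup of the covering group is powerful or has class less than $p^{1/3}$. It fails for some covers with $p$-groups of class $p$. We deduce that a group law forces the decomposition, for groups whose order has no small prime factors, if and only if it is not a consequence of the metabelian law.
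\end{abstract}

\maketitle

\section{Introduction}

The Albanese variety of a cyclic multiple plane is controlled by the singularities of the branch curve. This was shown for nodes and cusps by Cogolludo-Agust\'in and Libgober \cite{CL}, and for more general singularities by Libgober \cite{L13} (cf.\ also \cite{ACL}). In \cite[Theorem 4.1]{L15} Libgober proved that the Albanese variety of an \emph{abelian} cover of $\PP^2$ is isogenous to a product of isogeny components of local Albanese varieties of possibly non-reduced germs, under two assumptions. All components of the characteristic variety must contain the trivial character, and the twisted homology of the complement must be detected by pencils \cite[Condition 2.2]{L15}.

In this paper we remove both assumptions and then go beyond abelian groups. Our main result, Theorem \ref{main}, says that the Albanese variety of a Galois cover is a quotient of the product of the local Albanese varieties of its singular points whenever the covering group is nilpotent and each of its Sylow $p$-subgroups either is powerful or has class $c$ with $c^3<p$. The branch curve is arbitrary. The plane can be replaced by any simply connected surface on which the branch components are ample. For abelian covers, Theorem \ref{abelian} gives more: it names the germ needed for each character, uses that germ once at each point, and uses only the points of one branch component. The latter feature parallels the divisibility theorem for Alexander polynomials in \cite[Section 3.2]{L21}.

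The abelian case has a short proof. The nilpotent case rests on a theorem about crystallographic groups. A part of the Albanese variety not coming from the singularities produces such a group. Connectedness of ample divisors shows that it is generated by elements whose conjugates are joined by chains of finite subgroups. This use of connectedness goes back to Fulton's work on nodal curves \cite{Fu}. We turn these chains into Engel relations in a graded Lie algebra over $\FF_p$, and show that the relations force the group to be finite.

Some restriction on the group is necessary. For all primes $p,q$ we construct a cover of $\PP^2$ with group $\mu_q\wr\mu_p$ whose Albanese variety has a simple factor occurring at no singular point (Theorem \ref{wreath}). Together the two results determine which group laws can replace the commutative law in Libgober's theorem, once finitely many primes are excluded. They are exactly the laws that fail in some metabelian group (Theorem \ref{laws}). We do not determine the exact threshold for the class of a $p$-group: the decomposition holds below $p^{1/3}$ and can fail at $p$, and the range between remains open.

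Section \ref{prelim} contains the definitions, and Section \ref{cryst} the result on crystallographic groups. The decomposition theorems are proved in Section \ref{decomp} and the counterexamples are constructed in Section \ref{examples}. The last section treats group laws, arrangements of lines and Mordell--Weil ranks. All varieties are defined over $\CC$.

\section{Preliminaries}\label{prelim}

\subsection{Local Albanese varieties of covers}
By a cover of a smooth projective surface $Y$ we mean a finite surjective morphism $X\to Y$ with $X$ normal and irreducible. Let $\tilde X\to X$ be the minimal resolution.

\begin{dfn}
The \emph{local Albanese variety} $\Alb_x$ of $x\in \Sing X$ is the product of the Jacobians of the normalizations of the exceptional curves over $x$. The cover is \emph{locally generated} if the natural homomorphism
\[
\lambda:\prod_{x\in\Sing X}\Alb_x\longrightarrow \Alb(\tilde X)
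\]
is surjective.
\end{dfn}

Any other resolution gives the same $\Alb_x$. The points $x$ lie over singular points of the branch curve, and $\Alb_x$ depends only on the germ of the cover. If the cover is locally generated, then by Poincar\'e reducibility $\Alb(\tilde X)$ is isogenous to an abelian subvariety of $\prod\Alb_x$, and so to a product of isogeny components of the $\Alb_x$.

Let $A$ be the cokernel of $\lambda$. The map $\tilde X\to A$ contracts all exceptional curves. Since $X$ is normal, it descends to a morphism
\begin{equation}\label{alpha}
\alpha:X\to A.
\end{equation}
The kernel of $\Alb(\tilde X)\to A$ is connected, so $\pi_1(X)\to H_1(A,\ZZ)$ is surjective. Conversely, a morphism from $X$ to an abelian variety induces a homomorphism from $\Alb(\tilde X)$ which kills the image of $\lambda$. Thus a cover is locally generated if and only if all morphisms from $X$ to abelian varieties are constant.

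\subsection{Local Albanese varieties of plane curve germs}\label{germs}
Let $f$ be a possibly non-reduced germ at a point $o$ of the plane, and choose an embedded resolution. Near a general point of an exceptional curve $E$ write $f=u_Et^{m_E}$, where $t=0$ defines $E$. In the normalized pullback of $z^n=f$, the curve over $E$ is given by
\[
v^{\gcd(n,m_E)}=u_E|_E.
\]
This pullback has only cyclic quotient singularities, and they are resolved by rational curves.

Let $\Alb(f,o)$ be the product of the Jacobians of the smooth models of all components of the curves $v^{m_E}=u_E|_E$. These curves give the weight one part of the cohomology of the Milnor fiber \cite{St}. So, up to isogeny, $\Alb(f,o)$ is the local Albanese variety of the germ in the sense of \cite{L13} and \cite[Section 2.4]{L15}. For every $n$ the curve $v^{m_E}=u_E|_E$ maps onto $v^{\gcd(n,m_E)}=u_E|_E$. Hence the product of the $\Alb_x$, over the points $x$ above $o$ in the normalization of $z^n=f$, is a quotient of $\Alb(f,o)$.

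\subsection{Nilpotent groups}
We write $[a,b]=aba^{-1}b^{-1}$, and $\gamma_iG$ for the lower central series. A finite $p$-group $P$ is \emph{powerful} if $[P,P]\subset P^p$ for odd $p$, or $[P,P]\subset P^4$ for $p=2$. Abelian $p$-groups are powerful. So are the kernels of $GL_n(\ZZ/p^k)\to GL_n(\ZZ/p)$ for odd $p$, whose class is unbounded.

We use the following fact \cite[Theorem 2.7]{DDMS}. If $P=\langle a_1,\dots,a_r\rangle$ is powerful, then the terms of its lower central $p$-series are the subgroups $\langle a_1^{p^k},\dots,a_r^{p^k}\rangle$. The last non-trivial term is central. Therefore:
\begin{equation}\label{powerful}
\text{if $P\neq1$, some power of some $a_i$ is a non-trivial central element.}
\end{equation}

\begin{dfn}
A finite group is \emph{admissible} if it is nilpotent and each of its Sylow $p$-subgroups is powerful or has class $c$ with $c^3<p$.
\end{dfn}

Quotients of admissible groups are admissible.

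\section{Crystallographic groups generated by linked elements}\label{cryst}

\begin{dfn}
For an element $g$ of finite order in a group $\Pi$, put
\[
\Sigma(g)=\{\xi\in\Pi \mid \langle g,\xi g\xi^{-1}\rangle \text{ is finite}\}.
\]
We call $g$ \emph{linked} if $\Sigma(g)$ generates $\Pi$.
\end{dfn}

Powers of linked elements are linked, and so are their images in quotient groups.

\begin{theorem}\label{group}
Let $V\ne0$ be a finite-dimensional $\QQ$-vector space and let $G\subset GL(V)$ be an irreducible admissible group. Let $\Pi\subset V\rtimes G$ be a subgroup which maps onto $G$ and whose translations form a lattice $L$ spanning $V$. Then $\Pi$ is not generated by linked elements.
\end{theorem}

The proof needs a finiteness lemma in characteristic $p$. It is an effective analogue of a theorem of Antonelli and Le Donne \cite{AL} on functions that are polynomial along generators of a real Lie algebra. The count of factors in its proof is modelled on multiplicity estimates along chains of rational curves (cf.\ \cite{Na}). For a Lie algebra $\g$, let $U_{\le r}$ be the span in its enveloping algebra $U$ of the products of at most $r$ elements of $\g$.

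\begin{lemma}\label{finite}
Let $c^3<p$, and let $\g=\g_1\oplus\dots\oplus\g_c$ be a finite-dimensional graded Lie algebra over $\FF_p$ generated by $\g_1$. Let $M=\bigoplus_{n\ge0}M_n$ be a graded $\g$-module generated by $M_0$, with $\dim M_0<\infty$. Suppose that $\g_1$ is spanned by a set $S$ such that
\begin{equation}\label{hyp}
x^kM_0\subset U_{\le 2c-2}M_0\qquad\text{for all }x\in S,\ k\ge0.
\end{equation}
Then $M$ is finite-dimensional.
\end{lemma}

\begin{proof}
Put $a=2c-2$. Keeping $c$ fixed, we use induction on the largest $d\le c$ with $\g_d\neq0$. The case $\g=0$ is trivial.

Put $F_r=U_{\le r}M_0$, so that $F_r\subset M_0\oplus\dots\oplus M_{dr}$. The derivation $\ad x$ preserves $U_{\le r}$, and
\begin{equation}\label{commute}
x^ku=\sum_i\binom ki(\ad x)^i(u)\,x^{k-i}\qquad(u\in U).
\end{equation}
Hence \eqref{hyp} gives
\begin{equation}\label{step}
x^kF_r\subset F_{r+a}\qquad (x\in S,\ k\geq 0).
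\end{equation}

The subspace $\g_d$ is central. Let $\mathcal R$ be the commutative algebra it generates in $\operatorname{End}(M)$. We claim that every prime ideal $\mathfrak p$ of $\mathcal R$ contains the image of $\g_d$. Suppose not. Since $\g_d$ is spanned by iterated brackets of elements of $S$, there are $x_0,\dots,x_s\in S$ and exponents with $e_1+\dots+e_s=d-1$ such that
\[
(\ad x_s)^{e_s}\cdots(\ad x_1)^{e_1}x_0\notin\mathfrak p.
\]
Choose these data with $s$ minimal. For a multi-index $k$ with all $k_i<p$, write
\[
D^{[k]}=\frac{(\ad x_s)^{k_s}\cdots(\ad x_1)^{k_1}}{k_s!\cdots k_1!},
\]
and consider the polynomial
\[
Z(t)=\sum_{|e|=d-1}t^eD^{[e]}x_0\ \in\ \mathcal R[t_1,\dots,t_s].
\]
Its reduction modulo $\mathfrak p$ is non-zero. By minimality of $s$, each monomial of the reduction has all $e_i\ge1$, and hence all $e_i\le d-s$.

Put $m=(2s+1)a+1$. Since $\mathcal R/\mathfrak p$ is a domain, some monomial $t^k$ occurs in $Z(t)^m$ modulo $\mathfrak p$. It satisfies $|k|=(d-1)m$ and $k_i\le(d-s)m$. We have $(d-s)(2s+1)\le d(d+1)/2$, because the difference is $(d-2s)(d-2s-1)/2$. So for $1\le i\le s$,
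\[
k_i\le d(d+1)(c-1)+d-1\le c^3-1<p.
\]
The Leibniz rule gives
\[
D^{[k]}(x_0^m)=\sum_{e^{(1)}+\dots+e^{(m)}=k}\bigl(D^{[e^{(1)}]}x_0\bigr)\cdots\bigl(D^{[e^{(m)}]}x_0\bigr).
\]
In a non-zero term every $|e^{(\nu)}|$ is at most $d-1$, and therefore equal to $d-1$. Thus $D^{[k]}(x_0^m)$ is central, and it acts on $M$ as the coefficient of $t^k$ in $Z(t)^m$.

On the other hand, $D^{[k]}(x_0^m)$ is a linear combination of words
\[
x_s^{i_s}\cdots x_1^{i_1}\,x_0^m\,x_1^{j_1}\cdots x_s^{j_s}
\]
of degree $dm$. By \eqref{step}, such a word maps $M_0$ into $F_{m-1}\cap M_{dm}=0$. A central element which kills $M_0$ kills $M$. So the coefficient of $t^k$ is zero, contrary to the choice of $k$. This proves the claim.

It follows that $\g_d^{\,r}M=0$ for some $r$. The $\g/\g_d$-module $M/\g_dM$ satisfies \eqref{hyp}, so it is finite-dimensional by induction. Each $\g_d^{\,i}M/\g_d^{\,i+1}M$ is a quotient of a finite sum of copies of it, and the lemma follows.
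\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Suppose that $\Pi$ is generated by linked elements. They have finite order, so $G\neq1$. Write $G=P\times Q$, where $P\ne1$ is a Sylow $p$-subgroup. The $p$-part of a linked element is a power of it. Hence the linear parts of the linked elements of $p$-power order generate $P$. By irreducibility, $z-1$ is invertible on $V$ for every central $z\neq1$ in $G$. When an element of $\Pi$ appears as a linear operator, we mean its linear part.

\smallskip
\emph{Step 1: $P$ is powerful.} By \eqref{powerful}, some linked element $g$ has a non-trivial central linear part. Then $g$ has a unique fixed point $o\in V$. For $\xi\in\Sigma(g)$, the finite group $\langle g,\xi g\xi^{-1}\rangle$ has a fixed point, which must be both $o$ and $\xi o$. So all of $\Pi$ fixes $o$. This is impossible because $L\neq0$.

\smallskip
From now on $P$ has class $c\ge2$, with $c^3<p$.

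\smallskip
\emph{Step 2: a graded module.} Let $J$ be the kernel of $\ZZ_{(p)}[G]\to\ZZ_{(p)}[Q]$. It is generated by the elements $u-1$ with $u\in P$, and $u-1\in J^i$ for $u\in\gamma_iP$. For a non-zero finitely generated $\ZZ_{(p)}[G]$-submodule $\Lambda\subset V$, put
\[
M_n=J^n\Lambda/J^{n+1}\Lambda,\qquad M=\bigoplus_{n\ge 0} M_n.
\]
Take a central element $z\in P$ of order $p$. Then $p=\sum_{i=0}^{p-1}(1-z^i)$ on $V$, so $M_n$ is an $\FF_p$-vector space. The module $\Lambda'=J^n\Lambda$ is non-zero because it contains $(z-1)^n\Lambda$, and $J$ acts nilpotently on $\Lambda'/p\Lambda'\ne0$. Thus $M_n\ne0$ for every $n$.

The operators $u-1$ make $M$ a graded module over the Lie algebra
\[
\g=\bigoplus_{i=1}^c(\gamma_iP/\gamma_{i+1}P)\otimes\FF_p,
\]
with $M_{n+1}=\g_1M_n$. This action commutes with that of $Q$. We shall choose $\Lambda$ so that \eqref{hyp} holds for the class $x\in\g_1$ of every linked element $g$ of $p$-power order. These classes span $\g_1$, so Lemma \ref{finite} will give a contradiction.

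Fix such a $g$. For $\xi\in\Sigma(g)$ define $\xi_0=\xi$ and $\xi_{k+1}=[g,\xi_k]$. For $k\geq1$ the element $\xi_k$ lies in the finite group $\langle g,\xi g\xi^{-1}\rangle$, and its linear part lies in $\gamma_{k+1}P$. Hence $\xi_c$ is a translation of finite order, that is,
\begin{equation}\label{engel}
\xi_c=1\qquad(\xi\in\Sigma(g)).
\end{equation}

\smallskip
\emph{Step 3: the case $Q=1$.} The group $\gamma_{c+1}\Pi$ lies in $L$ and contains $(z-1)^cL\neq0$. Take $\Lambda=\gamma_{c+1}\Pi\otimes\ZZ_{(p)}$, and consider the graded Lie algebra
\[
\LL=\bigoplus_{i\ge1}(\gamma_i\Pi/\gamma_{i+1}\Pi)\otimes\FF_p.
\]
For a translation $v$ we have $[\xi,v]=(\xi-1)v$. So $M_n=\LL_{c+1+n}$, and the adjoint action of $\LL$ on $M$ is the action through its quotient $\g$. Let $\tilde x\in\LL_1$ be the class of $g$. The classes of the elements of $\Sigma(g)$ span $\LL_1$, so \eqref{engel} gives
\[
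(\ad\tilde x)^c\LL_1=0.
\]

The space $M_0$ is spanned by the brackets $[y_c,[\dots,[y_1,y_0]]]$ with $y_i\in\LL_1$. Applying $(\ad\tilde x)^k$ to one of them gives a sum of brackets $[y'_c,[\dots,[y'_1,y'_0]]]$ in which each $y'_i$ is homogeneous of degree between $1$ and $c$. In such a bracket, let $s$ be the first index for which $\deg y_0'+\dots+\deg y'_s>c$. Then $1\le s\le c$, and the inner bracket $[y'_s,[\dots,[y'_1,y'_0]]]$ has degree at most $2c$. It therefore lies in $M_n=\g_1^nM_0$ for some $n\le c-1$. At most $c-1$ further elements of $\g$ are applied to it. This proves \eqref{hyp}.

\smallskip
\emph{Step 4: the case $Q\neq1$.} Take $\Lambda=L\otimes\ZZ_{(p)}$. Choose a central element $z'\in Q$ of prime order $q$. Then $z'-1$ is invertible on $\Lambda$, since it divides $q$ as an operator on $V$. Move the origin to the fixed point of a lift $\tilde z\in\Pi$ of $z'$, and let $b(\xi)=\xi(0)$. Thus $b(\xi\xi')=b(\xi)+\xi b(\xi')$, and $b$ is the identity on $L$. The commutator $[\tilde z,\xi]$ is the translation by $(z'-1)b(\xi)$, so $b$ takes values in $\Lambda$.

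Let $\xi\in\Sigma(g)$, and let $\eta$ be the $Q$-component of its linear part. The cocycle identity gives
\[
b(\xi_{k+1})=(1-g\xi_kg^{-1})\,b(g)+(g-\xi_{k+1})\,b(\xi_k).
\]
We have $1-g\xi g^{-1}\equiv1-\eta \pmod J$, and $\xi_k\equiv1\pmod{J^{k+1}}$ for $k\ge1$. By induction on $k\ge1$, it follows that $b(\xi_k)=S_kb(\xi)+R_kb(g)$ with $S_k,R_k\in\ZZ_{(p)}[G]$ and
\[
S_k\equiv(g-1)^k\pmod{J^{k+1}},\qquad R_k\equiv(1-\eta)(g-1)^{k-1}\pmod{J^k}.
\]
Put $w=(g-1)^{c-1}b(g)$ and $N=J^{c+1}\Lambda+J^cb(g)\subset J^c\Lambda$. Then \eqref{engel} yields
\begin{equation}\label{cocycles}
(g-1)^cb(\xi)\equiv(\eta-1)w\pmod N\qquad(\xi\in\Sigma(g)).
\end{equation}

First read \eqref{cocycles} modulo $J^c\Lambda$. The elements $\eta$ generate $Q$, so the class of $w$ in $M_{c-1}$ is fixed by $z'$. It is therefore zero, and $w\in J^c\Lambda$. If $B\subset M_0$ denotes the $\FF_p[Q]$-submodule generated by the class of $b(g)$, we obtain
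\[
x^{c-1}B=0.
\]

Now both sides of \eqref{cocycles}, as functions of $\xi\in\Pi$, are cocycles with values in $J^c\Lambda/N$, a module on which $\Pi$ acts through $Q$. They agree on the generating set $\Sigma(g)$, hence on all of $\Pi$. The right side vanishes on $L$. Therefore $(g-1)^c\Lambda\subset N$, which gives
\[
x^cM_0\subset \g_1^cB\subset U_{\le c}B.
\]
Using \eqref{commute} and $x^{c-1}B=0$, we get for every $k\ge0$
\[
x^{c+k}M_0\subset\sum_{i=0}^{c-2}U_{\le c}\,x^iB\subset U_{\le2c-2}M_0.
\]
For exponents below $c$ the inclusion \eqref{hyp} is obvious. This completes the proof.
\end{proof}

\section{Decomposition theorem for nilpotent covers}\label{decomp}

We can now prove the main result.

\begin{theorem}\label{main}
Let $Y$ be a smooth simply connected projective surface. Let $\pi:X\to Y$ be a Galois cover with admissible group $\Gamma$, all of whose branch components are ample. Then the cover is locally generated.

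In particular, for every Galois cover of $\PP^2$ with admissible group, $\Alb(\tilde X)$ is isogenous to an abelian subvariety of $\prod_{x\in\Sing X}\Alb_x$.
\end{theorem}

\begin{remark}
A non-Galois cover with admissible monodromy group and ample branch components is also locally generated. Indeed, a non-constant morphism from it to an abelian variety would give one from its Galois closure.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha:X\to A$ be the morphism \eqref{alpha}, and suppose that $A\ne0$. Write $A=W/L_0$, with $W$ a complex vector space and $L_0$ a lattice. The group $\Gamma$ acts on $\Alb(\tilde X)$ by affine automorphisms which make the Albanese map equivariant. Their linear parts preserve the image of $\lambda$. So $\Gamma$ acts on $A$ by affine automorphisms, and $\alpha$ is equivariant.

Let $\Pi_0$ be the group of pairs consisting of an element of $\Gamma$ and a lift to $W$ of its action on $A$. It is an extension
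\[
1\to L_0\to\Pi_0\to\Gamma\to1,
\]
and it acts on $\hat X=X\times_AW$ with quotient $Y$. Stabilizers of points meet $L_0$ trivially, so they are finite. The normal analytic space $\hat X$ is connected, because $\pi_1(X)\to L_0$ is surjective. Hence over the complement of the branch curve $C$ it is a connected regular covering with group $\Pi_0$. Since $Y$ is simply connected, $\Pi_0$ is generated by images of meridians of the components of $C$.

We show that the image $g$ of a meridian of a component $C_j$ is linked. An ample divisor on a normal projective surface has connected support \cite[III.7.9]{Ha}. Thus $\pi^{-1}(C_j)$ is connected, and so is its preimage in every connected finite \'etale cover of $X$. The image of $\pi_1(\pi^{-1}(C_j))$ in $L_0$ therefore lies in no proper subgroup of finite index, and so equals $L_0$. Consequently the preimage $\hat C_j$ of $C_j$ in $\hat X$ is connected.

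Near a general point of $\hat C_j$, the map $\hat X\to Y$ has the form $(z,y)\mapsto(z^e,y)$. Hence $g$ fixes pointwise an irreducible component $R$ of $\hat C_j$. The components of $\hat C_j$ form a locally finite family, permuted transitively by $\Pi_0$. Since their union is connected, $\Pi_0$ is generated by the elements $\xi$ with $\xi R\cap R\ne\emptyset$. For such $\xi$, the elements $g$ and $\xi g\xi^{-1}$ fix a common point, so they generate a finite group. Thus $g$ is linked, and $\Pi_0$ is generated by linked elements.

Let $V$ be an irreducible quotient of the $\QQ[\Gamma]$-module $L_0\otimes\QQ$, and let $G$ be the image of $\Gamma$ in $GL(V)$. Since $H^2(\Gamma,V)=0$, the map $L_0\to V$ extends to a homomorphism $\Pi_0\to V\rtimes G$ lifting $\Gamma\to G$. Let $\Pi$ be its image. The translations in $\Pi$ contain the image of $L_0$ with finite index, so they form a lattice spanning $V$. The group $G$ is admissible and $\Pi$ is generated by linked elements. This contradicts Theorem \ref{group}.
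\end{proof}

For abelian groups we can say which germs are needed. Let $C=C_1\cup\dots\cup C_r$ be any plane curve, with irreducible components $C_j=\{f_j=0\}$. Let $X\to\PP^2$ be the cover given by a surjection of $\pi_1(\PP^2\setminus C)$ onto a finite abelian group $\Gamma$. For a character $\chi$ of $\Gamma$ of order $n>1$, write its value on a meridian of $C_j$ as $\exp(2\pi\sqrt{-1}\,a_j/n)$ with $1\le a_j\le n$, and put
\[
f_\chi=\prod_j f_j^{a_j}.
\]
The reduced curve of $f_\chi$ is $C$, and at least one $a_j$ differs from $n$. Let $A_\chi\subset\Alb(\tilde X)$ be the abelian subvariety whose complex first homology is the sum of the eigenspaces of the Galois conjugates of $\chi$. The trivial character contributes nothing, so
\[
\Alb(\tilde X)\sim\prod_\chi A_\chi,
\]
where $\chi$ runs over the non-trivial characters up to Galois conjugacy.

\begin{theorem}\label{abelian}
For every $j$ with $a_j\ne n$, the variety $A_\chi$ is isogenous to an abelian subvariety of
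\[
\prod_{o\in C_j\cap\Sing C}\Alb(f_\chi,o).
\]
In particular, the conclusion of \cite[Theorem 4.1]{L15} holds for every plane curve and every abelian cover.
\end{theorem}

\begin{proof}
The cover $X_\chi=X/\ker\chi$ is the normalization of $z^n=f_\chi$. Let $\sigma$ generate its covering group, and let $\Phi_n$ be the $n$-th cyclotomic polynomial. Then $A_\chi$ is isogenous to
\[
A'=\Alb(\tilde X_\chi)/\Phi_n(\sigma)\Alb(\tilde X_\chi).
\]
Let $B$ be the quotient of $A'$ by the images of the $\Alb_x$, for the points $x\in\Sing X_\chi$ over $C_j$. By Section \ref{germs} and Poincar\'e reducibility, it suffices to show that $B=0$.

The map $\beta:\tilde X_\chi\to B$ is equivariant for an affine action of $\sigma$, and it contracts the exceptional curves over $C_j$. Since $a_j\ne n$, a power $\tau\neq1$ of $\sigma$ fixes pointwise the curves which dominate $C_j$. The linear part of $\tau$ does not have the eigenvalue $1$ on $H_1(B,\CC)$, so $\tau$ has finitely many fixed points on $B$. Hence $\beta$ contracts these curves too.

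Thus $\beta$ contracts every component of the pullback $D$ of $C_j$, and $D^2>0$. For an ample class $H$ on $B$, the class $\beta^*H$ is nef and orthogonal to $D$. By the Hodge index theorem it is numerically trivial. So $\beta$ is constant and $B=0$.
\end{proof}

\section{Albanese varieties of metabelian covers}\label{examples}

The group $\mu_q\wr\mu_p=\mu_q^p\rtimes\mu_p$ is metabelian. For $q=p$ it is a $p$-group of class $p$.

\begin{theorem}\label{wreath}
For all primes $p,q$, not necessarily distinct, there is a Galois cover $X\to\PP^2$ with group $\mu_q\wr\mu_p$ such that $\Alb(\tilde X)$ has a simple isogeny component which occurs in no $\Alb_x$.
\end{theorem}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. The smooth surface
\[
Z=\{y^p-t^p=s^p-w^p\}\subset\PP^3
\]
is a cyclic cover of $\PP^2$, with group generated by $\sigma:y\mapsto\zeta y$. For $i\in\ZZ/p$ put
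\[
u_i=\frac{\zeta^iy-t}{s-w}
=\pm\frac{s^{p-1}+s^{p-2}w+\dots+w^{p-1}}{\prod_{k\ne i}(\zeta^ky-t)}.
\]
The two numerators and two denominators have no common zero in $\PP^3$. So each $u_i$ is a morphism $Z\to\PP^1$, and $u_i\circ\sigma=u_{i+1}$. For $i\neq k$, the functions $u_i,u_k$ generate the same field as $y/(s-w)$ and $t/(s-w)$, which are algebraically independent on $Z$. Hence $(u_i,u_k)$ contracts only finitely many curves. All these data are defined over $\overline\QQ$.

Let $n\ge5$ be divisible by $q$, and let $\phi$ be a monic polynomial of degree $n$ whose roots are algebraically independent over $\QQ$. The fibers of the $u_i$ over these roots are smooth. None of them shares a component with any fiber of $u_k$ for $k\neq i$. So the functions $\phi(u_i)$ are multiplicatively independent modulo $q$-th powers. Let $X$ be the normalization of $Z$ in the field obtained by adjoining their $q$-th roots. The automorphism $\sigma$ lifts by permuting these roots cyclically. Thus $X\to\PP^2$ is Galois with group $\mu_q\wr\mu_p$.

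The surface $X$ maps onto the smooth model $D$ of $v^q=\phi(u)$, so $\Jac(D)$ is a quotient of $\Alb(\tilde X)$. We use the following theorem of Zarhin (\cite{Z00} for $q=2$, \cite{Z04} for odd $q$). If $\phi$ has degree $n\ge5$ and Galois group $S_n$ over a field of characteristic zero, then the endomorphism ring of $\Jac(D)$ is the ring of integers of the $q$-th cyclotomic field. Applied over the field generated by the coefficients of $\phi$, it shows that $\Jac(D)$ is simple. Its dimension is $(q-1)(n-2)/2$.

It remains to bound the genera of the exceptional curves independently of $n$. The branch curve of $X\to Z$ is the union of the fibers of the $u_i$ over the roots of $\phi$. At each point it has at most $p$ branches, all smooth. Consider its minimal embedded resolution. When an exceptional curve is created, it meets at most two earlier exceptional curves and at most $p$ branches, each in one point. Later blow-ups do not increase the number of points in which it meets the rest of the total transform.

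The normalized pullback of $X$ to this resolution has only cyclic quotient singularities. Hence every non-rational exceptional curve of $\tilde X$ is birational to a cover of $\PP^1$ of degree at most $q^p$, with at most $p+2$ branch points. Its genus is at most $1+pq^p/2$. For large $n$ this is less than $\dim\Jac(D)$, so $\Jac(D)$ occurs in no $\Alb_x$.
\end{proof}

\begin{remark}
We do not know whether all covers of $\PP^2$ with $p$-groups of class less than $p$ are locally generated. For the non-abelian group of order $p^3$ and exponent $p$, Theorem \ref{main} answers this for $p\ge11$ and leaves open $p=3,5,7$.
\end{remark}

\section{Applications}

\subsection{Group laws}
Let $F$ be the free group on $y_1,\dots,y_r$, and let $F''$ be its second derived subgroup. Thus $F''$ consists of the words which vanish identically on all metabelian groups.

\begin{theorem}\label{laws}
For a word $w\in F$ the following are equivalent.
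\begin{enumerate}
\item $w\notin F''$.
\item There is an integer $p_0$ with the following property. Every Galois cover of $\PP^2$ whose group satisfies the law $w=1$, and has order divisible by no prime $\le p_0$, is locally generated.
\end{enumerate}
\end{theorem}

The abelian case is $w=[y_1,y_2]$. Dichotomies of the kind used below are known in the theory of group laws (cf.\ \cite{BM}); we prove the version we need.

\begin{proof}
If $w\in F''$, then Theorem \ref{wreath} with large $p$ and $q$ shows that (2) fails. Suppose that $w\notin F''$. By Theorem \ref{main}, it is enough to show that the groups in (2) are nilpotent of bounded class once $p_0$ is large.

By the Magnus embedding \cite{Ma}, some Fox derivative $\partial w/\partial y_i$ is non-zero in $\ZZ[F/F']$. Substitute $y_k=t^{n_k}$ for suitable integers $n_k$, and multiply by a power of $t$. This gives a non-zero polynomial $f\in\ZZ[t]$; let $n$ be its degree. Let $B$ be an abelian group with an action of a group $H$. Evaluating $w$ at $y_i=(b,h^{n_i})$ and $y_k=(0,h^{n_k})$ for $k\neq i$, we obtain:
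\begin{equation}\label{fox}
\text{if $B\rtimes H$ satisfies $w=1$, then $f(h)=0$ on $B$ for all $h\in H$.}
\end{equation}

Suppose that a finite group satisfying the law is not nilpotent. By Schmidt's theorem on minimal non-nilpotent groups \cite[9.1.9]{Ro}, it has a subquotient $B\rtimes\langle h\rangle$, where $B$ is an elementary abelian $q$-group and $h$ is an element of $p$-power order, $p\ne q$, acting non-trivially. Then $h$ has an eigenvalue in $\overline{\FF}_q$ of order at least $p$. By \eqref{fox}, all powers of this eigenvalue are roots of $f$ modulo $q$. This is impossible if $p>n$ and $q$ exceeds the absolute values of the coefficients of $f$.

Next let $N$ be a finitely generated torsion-free nilpotent group satisfying the law. It is Zariski dense in its Malcev completion $\mathbf N$, a unipotent group over $\QQ$ with Lie algebra $\mathfrak n$. So the law also holds in
\[
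\mathbf N(\QQ[\epsilon]/\epsilon^2)=\mathfrak n\rtimes\mathbf N(\QQ).
\]
By \eqref{fox}, $f(\Ad h)=0$ for all $h\in\mathbf N(\QQ)$. As $\Ad h$ is unipotent, $(\Ad h-1)^n=0$, and hence $(\ad x)^n=0$ for all $x\in\mathfrak n$. By Zelmanov's theorem \cite{Ze}, a Lie algebra of characteristic zero with this identity is nilpotent of class bounded in terms of $n$. So $N$ has class at most some $c=c(n)$.

Finally, let $N_0$ be the free group of rank $c+1$ in the variety of groups of class at most $c+1$ satisfying $w=1$. Its torsion subgroup is finite, of order $e$ say, and contains $\gamma_{c+1}N_0$ by the previous paragraph. Therefore $\gamma_{c+1}P/\gamma_{c+2}P$ is killed by $e$ for every group $P$ satisfying the law. If $P$ is a finite $p$-group with $p>e$, it has class at most $c$. It suffices to take $p_0$ larger than $n$, $e$, $c^3$ and the absolute values of the coefficients of $f$.
\end{proof}

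\subsection{Arrangements of lines}
The following removes the assumptions from \cite[Corollary 5.1(1)]{L15}.

\begin{corollary}
The Albanese variety of any abelian cover of $\PP^2$ branched along an arrangement of lines with only double and triple points is isogenous to a product of isogeny components of Jacobians of Fermat curves.
\end{corollary}

\begin{proof}
One blow-up resolves each singular point. The curves defining $\Alb(f_\chi,o)$ are then cyclic covers of $\PP^1$ with at most three branch points, and these are quotients of Fermat curves. Apply Theorem \ref{abelian}.
\end{proof}

\subsection{Mordell--Weil ranks of isotrivial abelian varieties}
Let $X\to\PP^2$ be a Galois cover whose group $\Gamma$ acts on an abelian variety $B$ by group automorphisms. The quotient $(X\times B)/\Gamma$ defines an isotrivial abelian variety $\mathcal B$ over $\CC(\PP^2)$. Such twists were studied for cyclic $\Gamma$ in \cite{L13} and for abelian $\Gamma$ in \cite{L15}.

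\begin{corollary}
If $\Gamma$ is admissible, then
\[
\rk\bigl(\mathcal B(\CC(\PP^2))/B^\Gamma\bigr)\le\sum_x\rk\Hom_{\Gamma_x}(\Alb_x,B),
\]
where $x$ runs over representatives of the $\Gamma$-orbits in $\Sing X$ and $\Gamma_x$ is the stabilizer of $x$.
\end{corollary}

\begin{proof}
The points of $\mathcal B$ are the equivariant morphisms $\tilde X\to B$. Modulo the constant ones they embed in $\Hom_\Gamma(\Alb(\tilde X),B)$. By Theorem \ref{main}, composition with $\lambda$ embeds this group in $\bigoplus_x\Hom_{\Gamma_x}(\Alb_x,B)$.
\end{proof}

\end{document}
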